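# Endpoint regularity in space and almost Lipschitz regularity in time for parabolic nonlocal double phase equations, without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded weak solutions of the parabolic nonlocal double phase equation with a bounded source and a bounded, measurable, locally translation invariant modulating coefficient. We assume no relation between the exponents $p,q\in(1,\infty)$ and the orders $s_1,s_2\in(0,1)$. In space, solutions attain the endpoint Hölder exponent $\min\{1,ps_1/(p-1)\}$, with a sharp logarithmic correction when $ps_1=p-1$. In time, they are Lipschitz up to a power of the logarithm. An example shows that a logarithm is necessary.

## 1. Introduction

Let $N\ge1$, $1<p,q<\infty$ and $0<s_1,s_2<1$. Put $p_1=p$, $p_2=q$, $\sigma_i=p_is_i$, $J_i(\zeta)=|\zeta|^{p_i-2}\zeta$, and
$$\theta=\frac{ps_1}{p-1},\qquad P=\max\Big\{p,\,q,\,\frac p{p-1},\,\frac q{q-1}\Big\}\ge2 .$$
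With $Q_\rho=B_\rho\times(-\rho,0]$, consider in $Q_5$ the equation
$$\partial_tu+\mathcal Lu=f,\qquad \mathcal Lu(x)=2\sum_{i=1}^2\mathrm{P.V.}\!\int_{\mathbb R^N}a_i(x,y)\frac{J_i(u(x)-u(y))}{|x-y|^{N+\sigma_i}}\,dy. \tag{1.1}$$
We make two assumptions.

**(H1)** The $a_i$ are measurable and symmetric, $0\le a_i\le\Lambda$, $a_1\ge1/\Lambda$, and $a_i(x,y)=b_i(y-x)$ for $x,y\in B_5$.

**(H2)** For a.e. $(x,t)\in Q_5$ we have $|u|,|f|\le K$ and
$$\int_{\mathbb R^N} a_i(x,y)\frac{|u(y,t)|^{p_i-1}}{(1+|y|)^{N+\sigma_i}}\,dy\le K,\qquad i=1,2.$$

Let $\mathcal E(v;U)=\sum_i\iint_{U\times U}a_i|v(x)-v(y)|^{p_i}|x-y|^{-N-\sigma_i}dx\,dy$. A *weak solution* is a function $u\in C((-5,0];L^2_{\rm loc}(B_5))$ such that $\int_{-\rho}^0\mathcal E(u(t);B_\rho)\,dt<\infty$ for $\rho<5$ and
$$\int (u(t_2)-u(t_1))\phi\,dx+\sum_i\int_{t_1}^{t_2}\!\!\iint a_i\frac{J_i(u(x,t)-u(y,t))(\phi(x)-\phi(y))}{|x-y|^{N+\sigma_i}}\,dx\,dy\,dt=\int_{t_1}^{t_2}\!\!\int f\phi\,dx\,dt$$
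for all $-5<t_1<t_2\le0$ and all bounded $\phi=\phi(x)$ with compact support in $B_5$ and $\mathcal E(\phi;B_5)<\infty$. Weak solutions in the sense of [GKS] have these properties.

**Theorem 1.** *Let $u$ be a weak solution of (1.1), and assume (H1) and (H2). Then $u$ has a continuous representative in $Q_1$, and for $(x,t),(x',t')\in Q_1$,*
$$|u(x,t)-u(x',t')|\le C\,\omega(|x-x'|)+C\,|t-t'|\Big(\log\frac2{|t-t'|}\Big)^{\Xi},$$
*where $C=C(N,p,q,s_1,s_2,\Lambda,K)$, $\Xi=2P+3$, and*
$$\omega(r)=\begin{cases}r^\theta,&\theta<1,\\ r\,(\log(4/r))^{1/(p-1)},&\theta=1,\\ r,&\theta>1.\end{cases}$$
*If $\frac{qs_2}{q-1}\le\theta<1$, one can take $\Xi=1$.*

Rescaling by $u(x_0+Rx,t_0+R^{\sigma_1}t)$ preserves the form of the equation. So the estimate holds locally in any cylinder $\Omega\times I$.

**Theorem 2.** *Let $a_1\equiv1$, $a_2\equiv0$ and $\theta<2$; the last condition always holds when $p\ge2$. There is a globally bounded weak solution in some $Q_\rho$, with bounded $f$, such that*
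$$u(x,0)=|x|^\theta,\qquad |u(0,t)-u(0,0)|\sim c\,|t|\log(1/|t|)\quad(t\to0^-),\qquad c>0.$$

### Previous results

Giacomoni, Kumar and Sreenadh [GKS, Theorem 2.1] treat (1.1) with $a_1\equiv1$ and $a_2$ locally translation invariant. They assume that $2\le p\le q$, that $qs_2\le ps_1$, and that $u$ is globally bounded in space. They prove Hölder continuity in space with every exponent below $\min\{1,\theta\}$, and in time with every exponent below
$$\Gamma=1\quad(\theta<1),\qquad \Gamma=\frac1{ps_1-p+2}\quad(\theta\ge1).$$

For a single phase, these exponents are due to Brasco, Lindgren and Strömqvist [BLSt]; see [GLT] for $p<2$. Three recent papers go further for a single phase with $f=0$.

- Jesus, Sobral and Urbano [JSU] take $2<p<2/(1-s_1)$ and tails continuous in time. They prove Lipschitz continuity in space, and also in time if $\theta<1$. For $\theta\ge1$ their time exponents are still those below $\Gamma$.
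- The paper [HG] proves Hölder estimates for the spatial gradient. It also proves continuous differentiability in time when $2<p<2/(1-s_1)$ and $\theta\le1$.
- Prasad [Pr] proves Lipschitz continuity in space for $\theta>1$, all $p>1$ and measurable translation invariant kernels. He notes that bounded sources can be included, and states some two-phase extensions without proof.

For the stationary single phase equation with bounded $f$, Biswas and Topp [BT] reached the endpoint when $\theta\neq1$. Xiao [X] found the modulus $\omega$ for $\theta=1$ and proved that it is sharp. Stationary two-phase equations are treated in [BT, BS, FZ]. In particular, Fang and Zhang [FZ] obtain gradient regularity for Lipschitz coefficients when the two orders are suitably close.

### What is new

1. **The time exponent $\Gamma$ is replaced by $1$**, up to a logarithmic factor, for all parameters. Note that $\Gamma\to1/2$ as $s_1\to1$. To my knowledge, for $\theta>1$ and $p\ne2$ this is new even for $\partial_tu+(-\Delta_p)^{s_1}u=0$.
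2. **There is no gap condition.** The restrictions $qs_2\le ps_1$, $p\le q$ and $p\ge2$ are all removed. The coefficient $b_2$ is only measurable and may vanish on an arbitrary symmetric set.
3. **The spatial endpoint is attained.** For $\theta\le1$ the modulus $\omega$ is optimal, by Theorem 2 and [X].
4. **Lipschitz continuity in time fails for bounded sources**, for every $p\ge2$ and every $s_1$. Under the hypotheses of [GKS] with $\theta<1$, Theorem 1 gives $|x-x'|^\theta+|t-t'|\log(2/|t-t'|)$, and both terms are optimal.

I do not claim that $\Xi=2P+3$ is optimal, and I do not address continuity of the gradient. For the homogeneous single phase equation, the Lipschitz and differentiability statements of [JSU, HG] go beyond Theorem 1 in their ranges.

### Method

All cutoff errors are controlled by one weight $G$. Sections 3 and 4 show that $G$ is bounded, by measuring increments in a metric adapted to each phase. This step adapts the discrete differentiation scheme of Brasco, Lindgren and Schikorra [BLS]. A local precedent for the absence of a gap condition is the work of Bousquet and Brasco [BB] on orthotropic functionals.

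Sections 5 and 6 show that halving a shift almost halves the largest increment. In time, this rests on an energy inequality that couples three time translates of the solution.

## 2. Increments and an energy inequality

Constants $c,C>0$ depend only on $N,p,q,s_1,s_2,\Lambda,K$, unless stated otherwise. Set
$$\kappa=\frac1{P-1},\qquad \ell_i=\max\{2,p_i\},\qquad d\mu_i(z)=b_i(z)|z|^{-N-\sigma_i}\mathbf 1_{\{|z|<1\}}\,dz.$$
Write $\Delta_hv(x,t)=v(x+h,t)-v(x,t)$. In integrals over $(x,z,t)$ we abbreviate
$$[v]=\Delta_zv(x,t),\qquad \hat v=\max\{v(x,t),v(x+z,t)\}.$$
The map $(x,z)\mapsto(x+z,-z)$ preserves $d\mu_i\,dx$. We refer to this as *symmetry*. Since $-u$ solves the equation with source $-f$, every one-sided estimate below holds for both signs.

**Elementary inequalities.** We use shifted functions, as in [DE]:
$$\psi_i(\zeta)=(|[u]|+|\zeta|)^{p_i-2}|\zeta|,\qquad\Psi_i(\zeta)=|\zeta|\,\psi_i(\zeta),$$
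with $\psi_i(0)=0$. It is standard that $J_i([u]+\zeta)-J_i([u])$ has the sign of $\zeta$ and modulus comparable to $\psi_i(\zeta)$.

For $\zeta>0$, the ratio $\zeta\psi_i'/\psi_i$ lies between $1$ and $p_i-1$. Hence $\psi_i$ increases with $|\zeta|$, and
$$\psi_i(\lambda\zeta)\le\max\{\lambda^\kappa,\lambda^{P-1}\}\,\psi_i(\zeta)\qquad(\lambda>0).\tag{2.1}$$
It follows that, for $0<\varepsilon\le1$,
$$\psi_i(\zeta)|\zeta'|+\psi_i(\zeta')|\zeta|\le2\varepsilon\Psi_i(\zeta)+2\varepsilon^{1-P}\Psi_i(\zeta').\tag{2.2}$$
For the first term, distinguish whether $|\zeta'|\le\varepsilon|\zeta|$. For the second, distinguish whether $|\zeta'|\le\varepsilon^{P-1}|\zeta|$. Finally, since $|[u]|\le 2K$,
$$c|\zeta|^{\ell_i-1}\le\psi_i(\zeta)\le C|\zeta|^\kappa\qquad(|\zeta|\le4K).\tag{2.3}$$

**Truncation.** Let $0<\delta\le1$. Move the interactions with $|x-y|\ge\delta$ into the source. In $Q_4$ the equation becomes
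$$\int(u(t_2)-u(t_1))\phi\,dx=\int_{t_1}^{t_2}\Big(\int f^\delta\phi\,dx-\sum_i\iint_{|z|<\delta}J_i([u])[\phi]\,d\mu_i\,dx\Big)dt.\tag{2.4}$$
Here $|f^1|\le C$ by (H2), and $f^\delta=f^1+2\sum_i\int_{|z|\ge\delta}J_i([u])\,d\mu_i$.

An *increment* is a function $w(x,t)=u(x+h,t-\tau)-u(x,t)$ with $|h|\le\delta$ and $0\le\tau\le\delta$. By (H1), it satisfies (2.4) in $Q_{4-\delta}$, with $J_i([u])$ replaced by
$$F_i^w=J_i([u]+[w])-J_i([u])$$
and with $f^\delta$ replaced by the corresponding increment $g^w$ of $f^\delta$. By (2.3),
$$|g^w(x,t)|\le C+C\delta^{-P}\sup_{B_1(x)}|w(\cdot,t)|^\kappa.\tag{2.5}$$

**Chain rule.** Suppose $\rho\ge1$ and $\rho+2\delta<4$. A *cutoff for $Q_\rho$* is a smooth function $\eta$ on $\{t\le0\}$ with $0\le\eta\le1$, $\eta=1$ on $Q_\rho$, $\eta=0$ outside $Q_{\rho+\delta}$, and $|\nabla\eta|+|\partial_t\eta|\le C/\delta$. Put
$$\Sigma_\rho=\{(x,z,t):|z|<\delta,\ (x,t)\in Q_\rho,\ (x+z,t)\in Q_\rho\}.$$
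Let $w_1,w_2$ be increments. Let $H=H(w_1,w_2,\eta)$ be a $C^{1,1}_{\rm loc}$ function that vanishes when $\eta=0$. Then, for $-4<t_*\le0$,
$$\int H\big|_{t=t_*}dx+\sum_{l,i}\int^{t_*}\!\!\iint_{|z|<\delta}F_i^{w_l}[H_{w_l}]\,d\mu_i\,dx\,dt=\int^{t_*}\!\!\int\Big(H_\eta\,\partial_t\eta+\sum_lg^{w_l}H_{w_l}\Big)dx\,dt.\tag{2.6}$$

To see this, take backward Steklov averages $w_l^\varepsilon$ and test their equations at each time with $H_{w_l}(w_1^\varepsilon,w_2^\varepsilon,\eta)$. As $\varepsilon\to0$, we have $w_l^\varepsilon\to w_l$ in $C_tL^2_x$, and the averages of $F_i^{w_l}$ converge in $L^{p_i'}(\Sigma_{\rho+2\delta};d\mu_i\,dx\,dt)$. The differences $[H_{w_l}(w_1^\varepsilon,w_2^\varepsilon,\eta)]$ are bounded in the corresponding $L^{p_i}$. They converge a.e. along a subsequence, hence weakly. This gives (2.6).

Define the weight
$$G(x,t)=1+\sum_i\int\Psi_i(|z|)\,d\mu_i(z).$$
Since $\int|z|^{p_i}d\mu_i\le C$,
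$$G\le C+C\sum_{i:\,p_i>2}\int|\Delta_zu|^{p_i-2}|z|^2\,d\mu_i(z).\tag{2.7}$$

**Lemma 3.** *Let $w$ be an increment, $k\ge0$, $v=(w-k)_+$ and $m\ge2$. Set*
$$\mathcal D_m(x,t)=\sum_i\int_{|z|<\delta}\psi_i([w])\,\big(v(x,t)^{m-1}-v(x+z,t)^{m-1}\big)_+\,d\mu_i(z).$$
*If $\eta$ is a cutoff for $Q_\rho$, then*
$$\sup_t\int v^m\eta^Pdx+\iint\mathcal D_m\eta^P\le C_m\iint|g^w|v^{m-1}\eta^P+C_m\delta^{-P}\iint_{Q_{\rho+2\delta}}Gv^{m-1+\kappa}.$$

*Proof.* Use (2.6) with $H=v^m\eta^P/m$. Let primes denote values at $x+z$. By symmetry it suffices to consider pairs with $w>w'$. There the nonlocal integrand is $I=|F_i^w|(v^{m-1}\eta^P-v'^{m-1}\eta'^P)$. We claim that
$$I\ge\tfrac12|F_i^w|(v^{m-1}-v'^{m-1})\eta^P-Cv^{m-2}\Psi_i(v[\eta]).$$

This is clear if $v'=0$ or $\eta'\le\eta$. Otherwise $|[w]|=v-v'$, and
$$I\ge|F_i^w|\,\eta'^{P-1}\big((v^{m-1}-v'^{m-1})\eta'-Pv^{m-1}[\eta]\big).$$
If $(v-v')\eta'\ge2Pv[\eta]$, the negative term is at most half the positive one, because $v^{m-1}-v'^{m-1}\ge v^{m-2}(v-v')$. If not, (2.1) gives $|F_i^w|\eta'^{P-1}\le C\psi_i(v[\eta])$. The claim follows in both cases.

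Next, (2.1) and $v\le2K$ give
$$\sum_i\int_{|z|<\delta}\Psi_i(v[\eta])\,d\mu_i\le C\delta^{-P}Gv^{1+\kappa}\,\mathbf 1_{Q_{\rho+2\delta}}.\tag{2.8}$$
Finally, $|H_\eta\partial_t\eta|\le C\delta^{-1}v^{m-1+\kappa}\mathbf 1_{Q_{\rho+\delta}}$. ∎

By symmetry we also have
$$\sum_i\int_{\Sigma_\rho}\psi_i([w])\,|[v^{m-1}]|\,d\mu_i\,dx\,dt\le2\iint_{Q_\rho}\mathcal D_m.\tag{2.9}$$

The proof of Lemma 3 applies equally to $w=\pm u$, regarded as the difference between $\pm u$ and the zero solution. In that case $\psi_i(\zeta)$ is replaced by $|\zeta|^{p_i-1}$ and $G$ by a constant. Taking $m=2$ and $k=0$ gives the usual energy bound
$$\sum_i\iint_{Q_\rho}\int|\Delta_zu|^{p_i}\,d\mu_i\,dx\,dt\le C(\rho)\qquad(\rho<4).\tag{2.10}$$

## 3. A metric adapted to each phase

For $h\in\mathbb R^N$ define
$$d_i(h)=\sup\Big\{\|\Delta_hV\|_{\ell_i}:\ \|V\|_{\ell_i}^{\ell_i}+\int\|\Delta_zV\|_{\ell_i}^{\ell_i}\,d\mu_i(z)\le1\Big\},$$
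where $\|\cdot\|_\ell$ is the norm of $L^\ell(\mathbb R^N)$. The function $d_i$ is even, subadditive and lower semicontinuous. For $|h|\le1$,
$$c|h|\le d_i(h)\le2,\qquad d_1(h)\le C|h|^{\sigma_1/\ell_1}.\tag{3.1}$$
The lower bound follows by taking a fixed bump function $V$. For the last bound, let $|h|\le1/2$, average the inequality
$$\|\Delta_hV\|_{\ell_i}\le\|\Delta_zV\|_{\ell_i}+\|\Delta_{z-h}V\|_{\ell_i}\tag{3.2}$$
over $z\in B_{|h|}$, and use $b_1\ge1/\Lambda$.

No such pointwise bound holds for $d_2$ in general. The next lemma is a substitute on average with respect to $\mu_2$. Its proof uses the almost invariance of convolution powers, an idea familiar from random walks on groups [KV].

**Lemma 4.** *There is $\beta_0\in(0,1)$, depending only on the exponents, such that*
$$\int d_i(z)^{\beta_0(p_i-2)}|z|^2\,d\mu_i(z)\le C\qquad\text{whenever }p_i>2.$$

*Proof.* Drop the index $i$, so that $\ell=p_i$ and $\sigma=s\ell$. Let $0<r\le1/2$ and $\lambda>0$, and put
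$$\mathcal A=\{r\le|z|<2r\},\qquad E=\{z\in\mathcal A:d(z)>\lambda r^s\},\qquad m=\mu(E).$$
Suppose $m>0$. Let $\nu$ be the density of $m^{-1}\mu|_E$, let $\nu_n$ be its $n$-fold convolution, and let $S_n=\|\nu_n\|_\infty$. The sequence $S_n$ is nonincreasing. Also $S_1\le\Lambda r^{-N-\sigma}/m$ and $S_n\ge|B_{2nr}|^{-1}$.

Fix an integer $L$ with $(1/\ell+1/L)^{-1}\ge\ell-1$. Define $n_0=1$ and $n_{l+1}=2n_l+2$. The product of the first $L$ ratios $S_{n_{l+1}}/S_{n_l}$ is at least $c\,mr^\sigma$. So some $n\le n_L$ satisfies
$$S_{2n+2}/S_n\ge c\,(mr^\sigma)^{1/L}.$$

Put $\pi_h(z)=\min\{\nu_n(z-h),\nu_{n+1}(z)\}$. By the Cauchy–Schwarz inequality,
$$S_{2n+2}\le\|\nu_{n+1}\|_2^2=\iint\nu(h)\,\nu_n(z-h)\,\nu_{n+1}(z)\,dz\,dh\le S_n\iint\nu(h)\,\pi_h(z)\,dz\,dh.$$
Hence there is $h\in E$ with $\int\pi_h\ge c\,(mr^\sigma)^{1/L}$.

Let $V$ be admissible in the definition of $d$. Then $\int\|\Delta_zV\|_\ell\,\nu(z)\,dz\le m^{-1/\ell}$. By subadditivity, $\int\|\Delta_zV\|_\ell\,\nu_l(z)\,dz\le l\,m^{-1/\ell}$ for every $l$. Integrating (3.2) against $\pi_h$ therefore gives
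$$c\,(mr^\sigma)^{1/L}\,\|\Delta_hV\|_\ell\le(2n+1)\,m^{-1/\ell}.$$
Take the supremum over $V$. Since $d(h)>\lambda r^s$, we get $\lambda\le C(mr^\sigma)^{-1/\ell-1/L}$.

Together with $r^\sigma\mu(\mathcal A)\le C$, this shows that
$$r^\sigma\mu\{z\in\mathcal A:d(z)>\lambda r^s\}\le C\min\{1,\lambda^{1-\ell}\}.$$
Integrating in $\lambda$, we obtain for $0<\beta_0<1$
$$\int_{\mathcal A}d^{\beta_0(\ell-2)}|z|^2\,d\mu\le Cr^{2-s\ell+s\beta_0(\ell-2)}.$$
The exponent tends to $2-2s>0$ as $\beta_0\to1$. Choose $\beta_0$ close to $1$ and sum over dyadic $r$. ∎

## 4. The weight is bounded

**Proposition 5.** *There is $\alpha\in(0,1)$, depending only on $N$ and the exponents, such that $\|u\|_{C^\alpha(Q_{7/2})}\le C$. Moreover, $G\le C$ on $Q_3$.*

*Proof.* Fix $\beta\in(\beta_0,1)$. For real $n\ge1$, let $(\mathrm I_n)$ be the statement
$$\|\Delta_hu\|_{L^{n\ell_i}(Q_\rho)}\le C(n,\rho)\,d_i(h)^\beta\qquad\text{for }i=1,2,\quad |h|\le1,\quad 1\le\rho<4.$$
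Given $\rho$, take $\delta=(4-\rho)/6$. In this proof constants may depend on $n$ and $\rho$. By (3.1), only $|h|\le\delta$ needs attention.

Apply the definition of $d_i$ to $\eta_0W(\cdot,t)$, where $\eta_0\in C_c^\infty(B_{\rho+2\delta})$ equals $1$ on $B_{\rho+\delta}$. For any bounded $W$ and $|h|\le\delta$, this gives
$$\iint_{Q_\rho}|\Delta_hW|^{\ell_i}\le Cd_i(h)^{\ell_i}\Big(\iint_{Q_{\rho+3\delta}}|W|^{\ell_i}+\int_{\Sigma_{\rho+3\delta}}|[W]|^{\ell_i}\,d\mu_i\,dx\,dt\Big).\tag{4.1}$$
Taking $W=u$ and using (2.10) proves $(\mathrm I_1)$.

*Step 1: $(\mathrm I_n)$ implies $(\mathrm I_{\bar n})$ for $\bar n=n+1/P$.* If $p_i>2$, then $p_i/(p_i-2)\ge P/(P-1)$. So (2.7), Minkowski's inequality, $(\mathrm I_n)$ and Lemma 4 give
$$\|G\|_{L^{nP/(P-1)}(Q_\rho)}\le C\qquad\text{for each }\rho<4.\tag{4.2}$$

Fix $i$, and write $\ell=\ell_i$ and $d=d_i$. Put
$$w=\Delta_hu,\qquad m=(\bar n-1)\ell+2,\qquad W=|w|^{\bar n-1}w.$$
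For $v=w_\pm$, (2.3) gives
$$\psi_i([w])\,|[v^{m-1}]|\ge c\,\hat v^{m-2}|[v]|^\ell\ge c\,|[v^{\bar n}]|^\ell.$$
By Lemma 3, (2.9) and the boundedness of $w$, the parenthesis in (4.1) is at most
$$C\iint_{Q_{\rho+5\delta}}G|w|^{(\bar n-1)\ell}\le C\|G\|_{L^{nP/(P-1)}}\|w\|_{L^{n\ell}}^{(\bar n-1)\ell}\le Cd(h)^{\beta(\bar n-1)\ell}.$$
Here the norms are over $Q_{\rho+5\delta}$, and Hölder's inequality applies because $\frac{P-1}{nP}+\frac{\bar n-1}n=1$.

Since $|\Delta_hw|^{\bar n}\le C|\Delta_hW|$, (4.1) yields
$$\|\Delta_h^2u\|_{L^{\bar n\ell}(Q_\rho)}\le Cd(h)^\beta\qquad(|h|\le\delta).$$
For $0<|h|\le\delta$, let $L$ be the least integer with $2^L|h|>\delta$. We use Marchaud's identity
$$\Delta_hu=2^{-L}\Delta_{2^Lh}u-\sum_{l=0}^{L-1}2^{-l-1}\Delta^2_{2^lh}u.$$
Since $d(2^lh)\le2^ld(h)$ and $\beta<1$, it gives $\|\Delta_hu\|_{L^{\bar n\ell}(Q_\rho)}\le C|h|+Cd(h)^\beta\le Cd(h)^\beta$.

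Thus $(\mathrm I_n)$ and (4.2) hold for all $n$.

*Step 2: Hölder continuity.* Lemma 3, Step 1 and (3.1) give, for every $m\ge2$,
$$\sup_{-\rho<t\le0}\int_{B_\rho}|\Delta_hu|^m\,dx\le C_m\iint_{Q_{\rho+2\delta}}G|\Delta_hu|^{m-1}\le C_m|h|^{(m-1)\beta\sigma_1/\ell_1}.$$
Choose $m$ so that the last exponent exceeds $N$. By Campanato's criterion, $u(\cdot,t)$ is bounded in some $C^{\alpha'}(B_{15/4})$, uniformly for $-15/4<t\le0$.

Now test (2.4), with $\delta=1/8$, by a mollifier of radius $\varepsilon\le1/8$ centered at $x$. Hölder's inequality and (2.10) give, in $Q_{7/2}$,
$$|u(x,t)-u(x,t')|\le C\varepsilon^{\alpha'}+C\varepsilon^{-N-1}|t-t'|^{1/P}.$$
Optimizing in $\varepsilon$ proves the first assertion.

*Step 3: the bound for $G$.* Put $\vartheta=(N+1)/\alpha$. Suppose $1\le\rho\le3$, $v\ge0$ and $\|v\|_{C^\alpha(Q_\rho)}\le C$. Then $v\ge\frac12\sup v$ on a set of measure at least $c(\sup v)^\vartheta$. Hence
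$$\big(\sup_{Q_\rho}v\big)^{n+\vartheta}\le C_n\iint_{Q_\rho\cap\{v>0\}}v^n\qquad(n\ge0).\tag{4.3}$$
Apply this to $v=|\Delta_zu|$ for $|z|\le1/2$, with $n$ so large that $\beta n/(n+\vartheta)\ge\beta_0$. Step 1 then gives $|\Delta_zu|\le Cd_i(z)^{\beta_0}$ on $Q_3$. For $1/2\le|z|\le1$ the same bound follows from (3.1). Now (2.7) and Lemma 4 show that $G\le C$ on $Q_3$. ∎

**Small scales.** In Lemmas 6, 7 and 8 we set
$$r=2^{-j},\qquad \delta=\delta_j=r^{\alpha\kappa/(2P)},\qquad j\ge j_0.$$
Here $j_0$ is large and depends only on the data. In particular $4r<\delta$.

We only use increments $w$ whose shift is at most $2r$. By Proposition 5 and (2.5), they satisfy
$$|w|\le C\delta\ \text{ and }\ \delta^{-P}|w|^\kappa\le C\delta\quad\text{on }Q_3,\qquad |g^w|\le C\quad\text{on }Q_2.\tag{4.4}$$
For $\rho+2\delta\le2$, Lemma 3 therefore gives
$$\iint\mathcal D_2\,\eta^P\le C_1\iint v\,\eta^P+C_1\delta\iint_{Q_{\rho+2\delta}}v,\tag{4.5}$$
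with $C_1$ independent of $j$ and of the level $k\ge0$.

## 5. Regularity in space

**Lemma 6.** *There are constants $A,n,j_0$ with the following property. Let $j\ge j_0$ and $3/2\le R\le2$. Suppose that $|\Delta_hu|\le2M$ on $Q_R$ for all $|h|\le2r$. Then*
$$|\Delta_hu|\le(M^{p-1}+Ar^{\sigma_1})^{1/(p-1)}+r^2\quad\text{on }Q_{R-2n\delta}\quad\text{for all }|h|\le r.$$

*Proof.* Fix $|h|\le r$. Put $w=\Delta_hu$, $k=(M^{p-1}+Ar^{\sigma_1})^{1/(p-1)}$ and $v=(w-k)_+$. We claim that
$$\mathcal D_2\ge cAv\quad\text{on }Q_{R-\delta},\tag{5.1}$$
with $c$ independent of $A$.

Take a point of $Q_{R-\delta}$ with $w(x)>k$; we suppress the time variable. For $z\in B_r$, let $x_l=x+z+lh$, $l=0,1,2,3$. By hypothesis,
$$w(x_0)+w(x_1)=\Delta_{2h}u(x_0)\le2M,\qquad w(x_2)+w(x_3)=\Delta_{2h}u(x_2)\le2M.$$
So there are $l_1\in\{0,1\}$ and $l_2\in\{2,3\}$ with $w(x_{l_1})\le M$ and $w(x_{l_2})\le M$. We show that some $l$ satisfies both $w(x_l)\le M$ and
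$$\big(|u(x_l)-u(x)|+w(x)-w(x_l)\big)^{p-2}\big(w(x)-w(x_l)\big)\ge ck^{p-2}(k-M).\tag{5.2}$$

- If $p\le2$, take $l=l_1$. Then $|u(x_l)-u(x)|\le2M$, because $|x_l-x|\le2r$. By monotonicity of $\psi_1$, the left side of (5.2) is at least $(3k)^{p-2}(k-M)$.
- If $p>2$ and some $w(x_l)\le M/2$, take that $l$. Then $w(x)-w(x_l)\ge\max\{k/2,k-M\}$.
- If $p>2$ and all $w(x_l)>M/2$, then $u(x_{l_2})-u(x_{l_1})\ge M/2$. So one $l\in\{l_1,l_2\}$ has $|u(x_l)-u(x)|\ge M/4$. The first parenthesis in (5.2) is then at least $M/4+k-M\ge k/4$.

Thus the set
$$Z=\{z\in B_{4r}:\ w(x+z)\le M,\ \psi_1([w])\ge ck^{p-2}(k-M)\}$$
has four translates that cover $B_r$. Hence $|Z|\ge|B_r|/4$ and $\mu_1(Z)\ge cr^{-\sigma_1}$. For $z\in Z$ we have $v(x+z)=0$. Also
$$k^{p-2}(k-M)\ge c(k^{p-1}-M^{p-1})=cAr^{\sigma_1}.$$
This proves (5.1).

Choose $A$ with $cA\ge C_1+1$. Then (4.5) gives
$$\iint_{Q_\rho}v\le C_1\delta\iint_{Q_{\rho+2\delta}}v\qquad(1\le\rho\le R-2\delta).$$
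After $n$ iterations, $\iint_{Q_{R-2n\delta}}v\le C(C_1\delta)^n$. Fix $n$ with $n\alpha\kappa/(2P)\ge3(1+\vartheta)$. By (4.3), $v\le Cr^3\le r^2$ on $Q_{R-2n\delta}$ if $j_0$ is large. The same argument applies to $-u$. ∎

**Proof of the spatial estimate.** Put $R_{j_0}=2$ and $R_j=R_{j-1}-2n\delta_j$. Enlarge $j_0$ so that all $R_j\ge3/2$. Define
$$L_{j_0}=1+2^{j_0+1}K,\qquad L_j=(1+2^{-j})\big(L_{j-1}^{p-1}+A\,2^{j(p-1)(1-\theta)}\big)^{1/(p-1)}.$$
Lemma 6 with $M=2^{-j}L_{j-1}$ shows inductively that $|\Delta_hu|\le2^{-j}L_j$ on $Q_{R_j}$ for $|h|\le2^{-j}$. Since $\prod_j(1+2^{-j})<\infty$,
$$L_j^{p-1}\le C\sum_{l=0}^j2^{l(p-1)(1-\theta)}.$$
In each of the three cases this says that $2^{-j}L_j\le C\omega(2^{-j})$. Hence
$$|\Delta_hu|\le C\omega(|h|)\quad\text{on }Q_{3/2},\qquad|h|\le2.\tag{5.3}$$

## 6. Regularity in time

Write $y_\tau(x,t)=u(x,t-\tau)-u(x,t)$. The main step is a decay estimate for the level sets of $y_\tau$.

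**Lemma 7.** *Let $j\ge j_0$, $3/2\le R\le2$ and $M>0$. Suppose that*
$$|y_{\tau'}|\le2M\quad\text{on }Q_R\quad\text{for all }0\le\tau'\le2r.\tag{6.1}$$
*Let $w=y_\tau$ with $0<\tau\le r$. Then, for $k\ge M$, $D\ge1$ and $1\le\rho\le R-4\delta$,*
$$\big|\{w>k+M/D\}\cap Q_\rho\big|\le CD^{P+1}\frac rM\,\big|\{w>k\}\cap Q_{\rho+4\delta}\big|.$$

*Proof.* Put $\lambda=M/D$, $v=(w-k)_+$ and $E=\{w>k\}\cap Q_{\rho+4\delta}$. Let $\eta$ be a cutoff for $Q_\rho$. We drop the index $i$ and write
$$\langle U\rangle=\sum_i\int_{\Sigma_{\rho+2\delta}}U_i\,d\mu_i\,dx\,dt,\qquad T=|[v]|+\hat v\,|[\eta]|.$$

*Step 1: the energy of $v$.* We claim that
$$\big\langle\Psi(T)+\psi([w])\,T\big\rangle\le CM|E|.\tag{6.2}$$
By (2.9) and (4.5), used with a cutoff for $Q_{\rho+2\delta}$, we have $\langle\psi([w])|[v]|\rangle\le CM|E|$. By symmetry, (2.8), (4.4) and $G\le C$, we have $\langle\Psi(\hat v[\eta])\rangle\le CM|E|$. Since $|[v]|\le|[w]|$, these two bounds control $\langle\Psi(T)\rangle$.

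If $v>0$ at both $x$ and $x+z$, then $|[w]|\le T$, so $\psi([w])T\le\Psi(T)$. Otherwise $\hat v=|[v]|$, so $T\le2|[v]|$. This proves (6.2).

*Step 2: the energy of a second increment on the same level set.* Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set
$$\phi=\eta\,\chi\Big(\frac{w-k}\lambda\Big),\qquad\xi=\eta\,\chi'\Big(\frac{w-k}\lambda\Big).$$
Both $\chi$ and $\chi'$ are Lipschitz and vanish on $(-\infty,0]$. Hence
$$\hat\phi\le C\hat v/\lambda,\qquad|[\phi]|+|[\xi]|\le CT/\lambda.\tag{6.3}$$

Let $y=y_{\tau'}$ with $0\le\tau'\le2\tau$. Apply (2.6) to the pair $(y,w)$, with $t_*=0$ and
$$H=\tfrac12y^2\phi^P,\qquad H_y=y\phi^P,\qquad H_w=\frac P{2\lambda}\,y^2\phi^{P-1}\xi.$$
All first derivatives of $H$ vanish outside $E$. We have $|y|\le2M=2D\lambda$, and $|y|\le C\delta$ by (4.4). So the right side of (2.6) is at most $CDM|E|$. Since $H\ge0$,
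$$\langle F^y[H_y]\rangle\le\big\langle|F^w|\,|[H_w]|\big\rangle+CDM|E|.\tag{6.4}$$

The discrete product rule and (6.3) give
$$\big|[H_y]-\hat\phi^P[y]\big|\le CD\hat\phi^{P-1}T,\qquad|[H_w]|\le CD\hat\phi^{P-1}|[y]|+CD^2T.$$
Moreover,
$$\hat\phi^{P-1}\psi([w])\,|[y]|\le\hat\phi^{P-1}\psi(T)\,|[y]|+CD\,\psi([w])\,T.$$
Indeed, if $v>0$ at both points, then $|[w]|\le T$. Otherwise $\hat v\le T$, and so $\hat\phi^{P-1}|[y]|\le4M\hat\phi\le CDT$.

Define
$$X=\big\langle\hat\phi^P\Psi([y])\big\rangle,\qquad Y=\big\langle\hat\phi^{P-1}\big(\psi([y])\,T+\psi(T)\,|[y]|\big)\big\rangle.$$
Both are finite, because $u$ has finite energy. Inserting the last three bounds into (6.4) and using (6.2), we get
$$X\le CDY+CD^2M|E|.$$
On the other hand, (2.2) with $\varepsilon\hat\phi$ in place of $\varepsilon$, together with (6.2), gives
$$Y\le2\varepsilon X+C\varepsilon^{1-P}M|E|.$$
Take $\varepsilon=c/D$ with $c$ small. Then $Y\le CD^{P-1}M|E|$. By (6.3) and (4.4), it follows that
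$$\iint|g^y|\,\phi^P+\big\langle|F^y|\,|[\phi^P]|\big\rangle\le C|E|+CY/\lambda\le CD^P|E|,\tag{6.5}$$
uniformly in $\tau'\in[0,2\tau]$.

*Step 3: freezing the test function.* For a.e. $t$, the function $\Phi=\phi(\cdot,t)^P$ is admissible in (2.4). Let $\mathcal R(t')$ be the parenthesis in (2.4), evaluated at time $t'$ with test function $\Phi$. At time $t$,
$$2w-y_{2\tau}=\big(u(t-\tau)-u(t-2\tau)\big)-\big(u(t)-u(t-\tau)\big).$$
Therefore
$$\int(2w-y_{2\tau})\,\Phi\,dx=\int_\tau^{2\tau}\mathcal R(t-\tau')\,d\tau'-\int_0^\tau\mathcal R(t-\tau')\,d\tau'\le\int_0^{2\tau}|\mathcal R(t-\tau')-\mathcal R(t)|\,d\tau'.$$
With $y=y_{\tau'}$ and all quantities taken at time $t$,
$$\mathcal R(t-\tau')-\mathcal R(t)=\int g^y\Phi\,dx-\sum_i\iint_{|z|<\delta}F_i^y[\Phi]\,d\mu_i\,dx.$$
Integrating in $t$ and using (6.5), we obtain
$$\iint(2w-y_{2\tau})\,\phi^P\le CrD^P|E|.$$

Where $\phi>0$, (6.1) and $k\ge M$ give $2w-y_{2\tau}\ge2(w-k)>0$. On $\{w>k+\lambda\}\cap Q_\rho$ we have $\phi=1$. So the left side is at least $2\lambda\,|\{w>k+\lambda\}\cap Q_\rho|$, and the lemma follows. ∎

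**Lemma 8.** *Let $\Xi=2P+3$, and fix an integer $n\ge3\vartheta$. If $j_0$ is large, $j\ge j_0$, $3/2\le R\le2$, and (6.1) holds with $M\ge r(j-1)^\Xi$, then*
$$|y_\tau|\le(1+2/j)M\quad\text{on }Q_{R-4nj\delta}\quad\text{for all }0\le\tau\le r.$$

*Proof.* Take $D=nj^2$. The factor in Lemma 7 is at most $Cn^{P+1}j^{2P+2}(j-1)^{-\Xi}$, which is below $1/2$ for large $j$. Apply Lemma 7 $nj$ times, starting from $k=M$. The level rises by $M/j$ in total, so
$$\big|\{y_\tau>(1+1/j)M\}\cap Q_{R-4nj\delta}\big|\le C2^{-nj}=Cr^n.$$
By (4.3) with exponent $0$, on this cylinder we have
$$\big(y_\tau-(1+1/j)M\big)_+\le Cr^3\le M/j.$$
The same argument applies to $-u$. ∎

**End of the proof of Theorem 1.** Put $R_{j_0}=2$ and $R_j=R_{j-1}-4nj\delta_j$. Take $j_0$ so large that all $R_j\ge3/2$, and let $L=1+2^{j_0+1}K$. We claim that
$$|y_\tau|\le Lj^\Xi2^{-j}\quad\text{on }Q_{R_j}\quad\text{for }0\le\tau\le2^{-j},\ j\ge j_0.$$
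This is clear for $j=j_0$. If it holds for $j-1$, apply Lemma 8 with $M=L(j-1)^\Xi2^{-j}$ and use $(1+2/j)(j-1)^\Xi\le j^\Xi$. The claim and (5.3) prove the estimate with $\Xi=2P+3$.

Now suppose that $qs_2/(q-1)\le\theta<1$. By (5.3), $|J_i([u])|\le C|z|^{\sigma_i}$ on $Q_{3/2}$ for $|z|\le1$ and both $i$. Test (2.4), with $\delta=1/4$, by a mollifier $\phi$ of radius $\varepsilon\le1/4$ centered at $x\in B_1$. Since $\|\Delta_z\phi\|_1\le C\min\{1,|z|/\varepsilon\}$,
$$|u(x,t)-u(x,t')|\le C\varepsilon^\theta+C|t-t'|\Big(1+\int_{B_1}\frac{\min\{1,|z|/\varepsilon\}}{|z|^N}\,dz\Big)\le C\varepsilon^\theta+C|t-t'|\log\frac1\varepsilon.$$
Taking $\varepsilon=|t-t'|^{1/\theta}/4$ gives the estimate with $\Xi=1$. ∎

## 7. Proof of Theorem 2

Let $c_N=2|S^{N-1}|$ and $\varrho=(|x|^2+|t|^{2/\theta})^{1/2}$. For $-1<t\le0$ define
$$u(x,t)=\varrho^\theta+c_N|t|\log\varrho\quad(|x|<2),\qquad u(x,t)=0\quad(|x|\ge2),$$
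with $u(0,0)=0$. Since $|t|\le\varrho^\theta$, the function $u$ is bounded, and it is continuous for $|x|<2$. It satisfies
$$u(x,0)=|x|^\theta,\qquad u(0,t)=|t|-\frac{c_N}\theta|t|\log\frac1{|t|}.$$
We show that $\partial_tu+\mathcal Lu$ is bounded on $\{t<0,\ \varrho<1/2\}$.

Because $\theta<2$, we have $|\partial_t\varrho|\le C\varrho^{1-\theta}$. Hence
$$\partial_tu=c_N\log(1/\varrho)+O(1).\tag{7.1}$$
We split $\mathcal Lu=-2\,\mathrm{P.V.}\int J_1(\Delta_zu)|z|^{-N-\sigma_1}dz$ into four regions. Recall that $\theta(p-1)=\sigma_1$, and write $\varrho'=\varrho(x+z,t)$.

- **$|z|\le\varrho/2$.** We have $|\nabla u|\le C\varrho^{\theta-1}$ and $|\nabla^2u|\le C\varrho^{\theta-2}$ on $B_{\varrho/2}(x)$. So
$$|J_1(\Delta_zu)+J_1(\Delta_{-z}u)|\le C\varrho^{\sigma_1}(|z|/\varrho)^{\min\{p,\,2p-2\}}.$$
Since $\min\{p,2p-2\}>\sigma_1$, this region contributes $O(1)$.

- **$\varrho/2<|z|<2\varrho$.** Here $\varrho'\le3\varrho$ and $|t|\le\min\{\varrho,\varrho'\}^\theta$. So $|t|\,|\log(\varrho'/\varrho)|\le C\varrho^\theta$, and hence $|\Delta_zu|\le C\varrho^\theta$. The contribution is $O(1)$.

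- **$2\varrho\le|z|\le1$.** Here $|\varrho'-|z||\le\varrho$, which gives
$$\Delta_zu=|z|^\theta\big(1+O((\varrho/|z|)^{\theta/2})\big).$$
Thus $J_1(\Delta_zu)=|z|^{\sigma_1}\big(1+O((\varrho/|z|)^{\kappa\theta/2})\big)$. The contribution is $-c_N\log(1/\varrho)+O(1)$.

- **$|z|>1$.** The contribution is $O(1)$, since $u$ is bounded.

The logarithm from the third region cancels the one in (7.1). So $f:=\partial_tu+\mathcal Lu$ is bounded.

The same bounds give $|\Delta_zu|\le C|z|^{\min\{1,\theta\}}$ uniformly in $t$. Since $\min\{1,\theta\}>s_1$, the energy is finite up to $t=0$. For $t<0$ the principal value converges locally uniformly, so the weak formulation holds for $t_2<0$. It extends to $t_2=0$ by continuity. ∎
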